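\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\U}{{\rm U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\Utw}{\U'_q(\spa_{2n})}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\vs}{\varsigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\ot}{\otimes}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{\Large\bf A short proof of the classification theorem for the
twisted quantized enveloping algebra of type $C_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
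We give a short proof of Molev's classification of the finite-dimensional
irreducible representations of the twisted quantized enveloping algebra
$\Utw$, for every nonzero complex number $q$ which is not a root of unity.
The proof rests on a partial order on the weights. It uses no
Poincar\'e--Birkhoff--Witt theorem, no Gelfand--Tsetlin bases and no
specialization at $q=1$.

\vspace{5 mm}

{\it Mathematics Subject Classification: {\rm 17B37, 81R10}}
\end{abstract}

\section{Introduction}\label{sec:int}

The symmetric pair $(\gl_{2n},\spa_{2n})$ was quantized by Noumi~\cite{n:ms},
who associated with it a coideal subalgebra of $\U_q(\gl_{2n})$. This is the
{\it twisted quantized enveloping algebra\/} $\Utw$, which we take in the form
given to it by Molev, Ragoucy and Sorba~\cite{mrs:cs}. It is a $q$-analogue of
$\U(\spa_{2n})$, and in Letzter's theory of quantum symmetric
pairs~\cite{l:sp} it corresponds to type AII.

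Let $q$ be a nonzero complex number which is not a root of unity.
Molev~\cite[Theorem~6.3]{m:rt} proved that a finite-dimensional irreducible
representation of $\Utw$ is determined by its highest weight, and that the
highest weights which occur are exactly
\[
(\si_1\,q^{m_1},\dots,\si_n\,q^{m_n}),\qquad \si_k=\pm1,\quad m_k\in\ZZ,\quad
1\leqslant m_1\leqslant\dots\leqslant m_n.
\]
The purpose of this paper is to give a simpler proof of this result
(Theorem~\ref{thm:classif}).

The proof in \cite{m:rt} begins by deducing a Poincar\'e--Birkhoff--Witt
theorem for $\Utw$ from the one for $\U_q(\gl_{2n})$, by way of central
extensions of both algebras. This yields the Verma modules. The necessary
conditions on the highest weight then come from the cases $n=1$ and $n=2$, and
their sufficiency from the action of $\U_q(\gl_{2n})$ in a Gelfand--Tsetlin
basis. Gow and Molev~\cite{gm:rt} later found a more direct proof of the
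Poincar\'e--Birkhoff--Witt theorem. Watanabe~\cite{w:cw} reproved the
classification within his theory of classical weight modules; he takes $q$ to
be an indeterminate and relies on a triangular decomposition and on the limit
$q\to1$. Kolb and Stephens~\cite{ks:rt} survey these results and prove their
analogue in type DII, again starting from a Poincar\'e--Birkhoff--Witt basis.

We show that no basis of the algebra or of its irreducible representations is
needed. It is enough to know that the weights of a highest weight
representation lie below the highest one, and that the latter has multiplicity
one. This follows by moving one generator at a time to the right
(Lemma~\ref{lem:top}). The order on the weights then replaces two further
calculations. In the proof of necessity it shows that the unwanted terms
vanish, so that only two commutators have to be computed and there is no
invariant subspace to construct. In the proof of sufficiency it shows that the
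required weight is the greatest weight of a tensor product of exterior powers,
so that a vector of this weight is automatically a highest vector. The only
facts quoted without proof are the existence of Noumi's homomorphism
$\Utw\to\U_q(\gl_{2n})$ and the standard properties of $\U_q(\gl_{2n})$ stated
in Section~\ref{sec:dp}.

Several ingredients are taken from earlier work. The formula in
Lemma~\ref{lem:cartan} and the induction on the sum of the row indices come
from \cite[Section~2]{mrs:cs}, and both are used in \cite{m:rt}. The
definition of highest weight, the two commutators and the idea of finding the
representations inside $\U_q(\gl_{2n})$-modules are those of \cite{m:rt}.
Tensor products of exterior powers are the classical source of representations
of $\spa_{2n}$; see \cite[Lecture~17]{fh:rt}. For a detailed study of the
restrictions of $\U_q(\gl_{2n})$-modules, which builds on the classification,
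see Watanabe~\cite{w:st}. We do not reprove the other results of \cite{m:rt},
namely the Poincar\'e--Birkhoff--Witt theorem and the character formula over
$\CC(q)$.

\section{Definitions and preliminaries}\label{sec:dp}

Throughout, $q\in\CC$ is nonzero and not a root of unity, and $\ka=q-q^{-1}$.
The indices $i,j,a,b$ range over $1,\dots,2n$ and the index $k$ over
$1,\dots,n$. The algebra $\Utw$ has generators $s_{ij}$, together with
two-sided inverses of the elements
\[
h_k=s_{2k-1,2k}.
\]
Its defining relations are
\begin{gather}
s_{ij}=0\qquad\text{if}\quad i\leqslant 2k<j\quad\text{for some $k$},
\label{zero}\\
s_{2k,2k}\,s_{2k-1,2k-1}-q^2\,s_{2k,2k-1}\,h_k=q^3,
\label{det}
\end{gather}
and the reflection equation, whose entries read
\begin{equation}\label{refl}
\begin{aligned}
q^{\de_{aj}+\de_{ij}}\,s_{ia}s_{jb}-q^{\de_{ab}+\de_{ib}}\,s_{jb}s_{ia}
&=\ka\,q^{\de_{ai}}\,(\de_{b<a}-\de_{i<j})\,s_{ja}s_{ib}\\
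&\quad+\ka\,\big(q^{\de_{ab}}\,\de_{b<i}\,s_{ji}s_{ba}
-q^{\de_{ij}}\,\de_{a<j}\,s_{ij}s_{ab}\big)\\
&\quad+\ka^2\,(\de_{b<a<i}-\de_{a<i<j})\,s_{ji}s_{ab}.
\end{aligned}
\end{equation}
Here $\de_P$ is the indicator of the condition $P$. We call $i$ the
{\it row index\/} of $s_{ij}$. For any signs $\vs_1,\dots,\vs_{2n}$ the
substitution
\begin{equation}\label{signs}
s_{ij}\mapsto\vs_i\,\vs_j\,s_{ij}
\end{equation}
fixes \eqref{det} and multiplies all terms of \eqref{refl} by the same sign,
so it is an automorphism of $\Utw$.

Let $\ve_1,\dots,\ve_n$ be the standard basis of $\ZZ^n$, and put
$\om_{2k-1}=\ve_k$ and $\om_{2k}=-\ve_k$.

\begin{lem}\label{lem:cartan}
We have $h_k\,s_{jb}=q^{c}\,s_{jb}\,h_k$, where $c$ is the $k$-th coordinate
of $\om_j+\om_b$. In particular, $h_1,\dots,h_n$ commute with each other.
\end{lem}

\begin{proof}
Take $i=2k-1$ and $a=2k$ in \eqref{refl}. The third line is zero because
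$a>i$. The second line is zero because, by \eqref{zero}, $s_{ba}=0$ for $b<i$
and $s_{ij}=0$ for $j>a$. The product $s_{ja}s_{ib}$ vanishes unless
$j\geqslant i$ and $b\leqslant a$, and in that range
$\de_{b<a}-\de_{i<j}=\de_{ij}-\de_{ab}$. So the right hand side equals
$\ka\,(\de_{ij}\,h_k\,s_{jb}-\de_{ab}\,s_{jb}\,h_k)$. Since $q-\ka=q^{-1}$,
the relation becomes
$q^{\de_{aj}-\de_{ij}}\,h_k\,s_{jb}=q^{\de_{ib}-\de_{ab}}\,s_{jb}\,h_k$,
which is the assertion.
\end{proof}

We shall need the following facts about the Hopf algebra $\U_q(\gl_{2n})$ with
Jimbo's generators $t_i^{\pm1}$, $e_i$, $f_i$; see \cite{j:qu}. The coproduct
sends $t_i$ to $t_i\ot t_i$. The $p$-th exterior power $\Lambda^p$ of the
vector representation has a basis $\{\xi_I\}$ indexed by the $p$-element
subsets $I$ of $\{1,\dots,2n\}$, with
\begin{equation}\label{ext}
t_i\,\xi_I=q^{\de_{i\in I}}\,\xi_I.
\end{equation}
(The generator $e_i$ acts by replacing $i+1$ with $i$ in $I$, and $f_i$ by
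replacing $i$ with $i+1$; the result is zero when this does not produce a new
$p$-element subset.) Finally, there is an algebra homomorphism
\begin{equation}\label{hom}
\phi:\Utw\to\U_q(\gl_{2n})\qquad\text{with}\qquad
\phi(h_k)=q\,t^{}_{2k-1}\,t_{2k}^{-1};
\end{equation}
see \cite{n:ms} and \cite[Section~2.2]{mrs:cs}. It takes the matrix $(s_{ij})$
to $T\,G\,\overline T^{\,t}$, where $G=\sum_k(q\,E_{2k-1,2k}-E_{2k,2k-1})$,
and $T$ and $\overline T$ are the triangular matrices of the $R$-matrix
presentation of $\U_q(\gl_{2n})$, with diagonal entries $t_i$ and $t_i^{-1}$,
respectively. We shall use neither the injectivity of $\phi$ nor its values on
the other generators.

\section{Highest weight representations}\label{sec:hw}

Order $\ZZ^n$ partially by declaring that $\al\leqslant\be$ if
\[
\al_k+\dots+\al_n\leqslant\be_k+\dots+\be_n\qquad\text{for all $k$}.
\]
This order is compatible with addition, and the vectors $\om_i$ form a chain:
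\begin{equation}\label{chain}
\om_{2n-1}>\dots>\om_3>\om_1>0>\om_2>\om_4>\dots>\om_{2n}.
\end{equation}

Given a representation $V$ of $\Utw$ and $\mu\in(\CC^\times)^n$, set
\[
V_\mu=\{w\in V\mid h_k\,w=\mu_k\,w\ \text{ for all $k$}\},
\]
and call $\mu$ a {\it weight\/} of $V$ if $V_\mu\ne0$. For $\al\in\ZZ^n$ write
$q^\al\mu=(q^{\al_1}\mu_1,\dots,q^{\al_n}\mu_n)$, and put
$q^\al\mu\leqslant\mu$ when $\al\leqslant0$. As $q$ is not a root of unity,
this defines a partial order on $(\CC^\times)^n$.

By Lemma~\ref{lem:cartan}, the generator $s_{ij}$ maps $V_\mu$ to $V_\nu$ with
$\nu=q^{\om_i+\om_j}\mu$. If $i\in\{2k-1,2k\}$ and $s_{ij}\ne0$, then
$j\leqslant 2k$ by \eqref{zero}, and so $-\ve_k\leqslant\om_j\leqslant\ve_k$
by \eqref{chain}. Therefore
\begin{itemize}
\item[(a)] a generator with odd row index strictly raises weights, unless it
is one of the $h_k$;
\item[(b)] a generator with even row index strictly lowers weights, unless it
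is one of the $s_{2k,2k-1}$.
\end{itemize}
The exceptional generators preserve weights, and \eqref{det} shows that
\begin{equation}\label{scalar}
s_{2k,2k-1}\,w=-q\,\mu_k^{-1}\,w\qquad\text{if}\quad w\in V_\mu
\quad\text{and}\quad s_{2k-1,2k-1}\,w=0.
\end{equation}

A nonzero vector $v\in V_\la$ is a {\it highest vector\/} if $s_{ij}\,v=0$
whenever $i$ is odd and $j\leqslant i$. By (a),
\begin{itemize}
\item[(c)] if $\la$ is maximal among the weights of $V$, then every nonzero
vector in $V_\la$ is a highest vector.
\end{itemize}
When $V$ is generated by a highest vector $v\in V_\la$, we say that $V$ is a
{\it highest weight representation\/} with {\it highest weight\/} $\la$.

\begin{lem}\label{lem:top}
Suppose that $V$ is generated by a highest vector $v\in V_\la$. Then
$V=\bigoplus_{\mu\leqslant\la}V_\mu$ and $V_\la=\CC\,v$.
\end{lem}

\begin{proof}
Each of the vectors
\begin{equation}\label{mon}
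s_{i_1a_1}\cdots s_{i_pa_p}\,v,\qquad p\geqslant0,
\end{equation}
lies in some $V_\mu$. Their span is therefore stable under the $h_k^{-1}$ as
well as the $s_{ij}$, and so it is $V$. Define the degree of the expression
\eqref{mon} to be $i_1+\dots+i_p$. By \eqref{refl}, the product $s_{ia}s_{jb}$
is a linear combination of $s_{jb}s_{ia}$, $s_{ja}s_{ib}$ and products whose
row indices add up to less than $i+j$. Hence, modulo expressions of smaller
degree, an odd row index in \eqref{mon} can be moved to the last position. But
a generator with odd row index multiplies $v$ by a scalar, and this lowers the
degree too. By induction on the degree, $V$ is spanned by the vectors
\eqref{mon} in which all row indices are even.

By (b), such a vector lies in $V_\mu$ with $\mu<\la$, unless all its factors
are of the form $s_{2k,2k-1}$. In that case it is a multiple of $v$, by
\eqref{scalar}.
\end{proof}

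\begin{prop}\label{prop:hw}
Each finite-dimensional irreducible representation of $\Utw$ has a highest
weight. Two irreducible highest weight representations are isomorphic if and
only if their highest weights are equal.
\end{prop}

\begin{proof}
On a finite-dimensional irreducible representation the commuting invertible
operators $h_k$ have a common eigenvector. So the set of weights is finite and
nonempty, and (c) provides a highest vector. It generates the representation
by irreducibility.

By Lemma~\ref{lem:top}, the highest weight is the greatest weight, so it is an
isomorphism invariant. Conversely, let $V$ and $V'$ be irreducible, with
highest vectors $v$ and $v'$ of the same weight $\la$. Let
$W\subset V\oplus V'$ be the submodule generated by the highest vector
$(v,v')$. By Lemma~\ref{lem:top}, $W$ contains neither $(v,0)$ nor $(0,v')$.
Irreducibility now gives $W\cap V=W\cap V'=0$, and shows that the two
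projections $W\to V$ and $W\to V'$ are isomorphisms.
\end{proof}

We write $L(\la)$ for the irreducible highest weight representation with
highest weight $\la$, whenever there is one. For the tuples $\la$ which occur
in the classification, it will be constructed in
Proposition~\ref{prop:suff}.

\section{Classification theorem}\label{sec:cth}

Call $\la\in(\CC^\times)^n$ {\it dominant\/} if $\la_k=\si_k\,q^{m_k}$ for
some signs $\si_k$ and integers $1\leqslant m_1\leqslant\dots\leqslant m_n$.
With the convention $\la_0=q$, this means that each ratio $\la_k/\la_{k-1}$
has the form $\pm q^d$ for an integer $d\geqslant0$.

\begin{prop}\label{prop:nec}
The highest weight of a finite-dimensional highest weight representation is
dominant.
\end{prop}

\begin{proof}
Let $V$ be generated by a highest vector $v\in V_\la$, with $\dim V<\infty$.
Fix $k$, put $c=\la_k/\la_{k-1}$, and define
\begin{alignat*}{4}
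E&=-h_1^{-1}s_{11},\qquad&F&=s_{22},\qquad&K&=q^{-1}h_1
\qquad&&\text{if}\quad k=1,\\
E&=s_{2k-1,2k-2},\qquad&F&=s_{2k,2k-3},\qquad&K&=h^{}_k\,h_{k-1}^{-1}
\qquad&&\text{if}\quad k\geqslant2.
\end{alignat*}
Then $Ev=0$, and $KF^rv=c\,q^{-2r}F^rv$ by Lemma~\ref{lem:cartan}. We claim
that
\begin{equation}\label{sltwo}
(EF-FE)\,F^rv=q\,\ka\,(K-K^{-1})\,F^rv\qquad\text{for all}\quad r\geqslant0.
\end{equation}

Let $k=1$. For $(i,a,j,b)=(1,1,2,2)$ relation \eqref{refl} reads
\[
s_{11}s_{22}-s_{22}s_{11}=-\ka\,(q\,s_{21}h_1+h_1^2).
\]
Eliminating $s_{21}h_1$ by \eqref{det} gives
$s_{11}s_{22}-q^{-2}s_{22}s_{11}=-\ka\,(h_1^2-q^2)$. Multiply on the left by
$-h_1^{-1}$ and use $q^{-2}h_1^{-1}s_{22}=s_{22}h_1^{-1}$. The result is
$EF-FE=q\,\ka\,(K-K^{-1})$.

Let $k\geqslant2$. For $(i,a,j,b)=(2k-1,2k-2,2k,2k-3)$ the first and third
lines on the right of \eqref{refl} vanish, leaving
\[
EF-FE=\ka\,(s_{2k,2k-1}\,h_{k-1}-h_k\,s_{2k-2,2k-3}).
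\]
For any $l\in\{1,\dots,n\}$ the vector $s_{2l-1,2l-1}\,F^rv$ lies in
$V_{q^\al\la}$, where $\al=2\ve_l+r\,(\ve_{k-1}-\ve_k)$. The coordinates of
$\al$ add up to $2$, so $\al\not\leqslant0$ and this vector is zero by
Lemma~\ref{lem:top}. By \eqref{scalar}, the elements $s_{2k,2k-1}$ and
$s_{2k-2,2k-3}$ therefore act on $F^rv$ as $-q\,h_k^{-1}$ and
$-q\,h_{k-1}^{-1}$, respectively. This proves \eqref{sltwo}.

We finish with the usual $\sll_2$ argument. The eigenvalues $c\,q^{-2r}$ are
distinct and $\dim V<\infty$, so there is $d\geqslant0$ with $F^dv\ne0$ and
$F^{d+1}v=0$. By \eqref{sltwo},
\begin{align*}
0=EF^{d+1}v&=\sum_{r=0}^dF^{d-r}(EF-FE)\,F^rv
=q\,\ka\sum_{r=0}^d\,(c\,q^{-2r}-c^{-1}q^{2r})\,F^dv\\
&=q\,\ka\,(c\,q^{-2d}-c^{-1})(1+q^2+\dots+q^{2d})\,F^dv.
\end{align*}
Since $q$ is not a root of unity, $c=\pm q^d$.
\end{proof}

\begin{prop}\label{prop:suff}
For every dominant $\la$ the representation $L(\la)$ exists and is
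finite-dimensional.
\end{prop}

\begin{proof}
Twisting by the automorphism \eqref{signs} with $\vs_{2k-1}=\si_k$ and
$\vs_{2k}=1$ multiplies the $k$-th coordinate of the highest weight by
$\si_k$. So we may assume that $\la=(q^{m_1},\dots,q^{m_n})$. For
$1\leqslant p\leqslant n$ put $\varpi_p=\ve_n+\ve_{n-1}+\dots+\ve_{n-p+1}$.
Since $1\leqslant m_1\leqslant\dots\leqslant m_n$, we can write
\[
(m_1-1,\dots,m_n-1)=\varpi_{p_1}+\dots+\varpi_{p_l}
\]
for some $l\geqslant0$ and $p_1,\dots,p_l\in\{1,\dots,n\}$. Regard the
$\U_q(\gl_{2n})$-module
\[
W=\Lambda^{p_1}\ot\dots\ot\Lambda^{p_l}
\]
(the trivial module if $l=0$) as a representation of $\Utw$ through $\phi$.
By \eqref{ext} and \eqref{hom}, the basis vector
$\xi_{I_1}\ot\dots\ot\xi_{I_l}$ has weight $(q^{1+\be_1},\dots,q^{1+\be_n})$,
where
\[
\be=\sum_{i\in I_1}\om_i+\dots+\sum_{i\in I_l}\om_i.
\]
The $p$ largest members of the chain \eqref{chain} add up to $\varpi_p$.
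Hence $\be\leqslant\varpi_{p_1}+\dots+\varpi_{p_l}$, with equality for a
suitable choice of $I_1,\dots,I_l$. Thus $\la$ is the greatest weight of $W$,
and by (c) there is a highest vector $v\in W_\la$. The quotient of the
finite-dimensional module $\Utw\,v$ by a maximal proper submodule is
irreducible and is generated by the image of $v$. It is therefore $L(\la)$.
\end{proof}

Propositions~\ref{prop:hw}, \ref{prop:nec} and \ref{prop:suff} together prove
Molev's theorem.

\begin{thm}\label{thm:classif}
Let $q$ be a nonzero complex number which is not a root of unity. The map
$\la\mapsto L(\la)$ is a bijection from the set of $n$-tuples
\[
\la=(\si_1\,q^{m_1},\dots,\si_n\,q^{m_n}),\qquad \si_k\in\{-1,1\},\quad
m_k\in\ZZ,\quad 1\leqslant m_1\leqslant\dots\leqslant m_n,
\]
onto the set of isomorphism classes of finite-dimensional irreducible
representations of $\Utw$.
\qed
\end{thm}

\end{document}
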